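# Constrained-degree percolation is sharp on both sides of the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In constrained-degree percolation, each edge tries to open at a uniform random time and succeeds if neither endpoint has reached its degree constraint. Hartarsky and Silva proved subcritical sharpness on $\mathbb Z^d$ for a constant constraint. We extend their theorem to independent random constraints on every quasi-transitive graph, with an exponential volume tail and the mean-field lower bound. Our main result is supercritical sharpness on $\mathbb Z^d$. At every time above the critical one, including the final time, we prove slab percolation, local uniqueness, exponential decay of the radius of finite clusters, and surface-order decay of their volume. The model has no FKG inequality, and we replace the square-root trick by a version derived from a Poincaré inequality.

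## 1. Introduction

### 1.1 The model

Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$. Each edge $e$ has a *clock* $U_e$, uniform on $(0,1)$. Each vertex $v$ has a possibly random *constraint* $\kappa_v\in\{0,\dots,\Delta\}$. All these variables are independent, and we call $X=(U,\kappa)$ the *input*.

Initially all edges are closed. At time $U_e$, the edge $e$ opens if each of its endpoints $v$ has fewer than $\kappa_v$ open edges. Otherwise it stays closed forever.

Let $\omega_p\subset E$ be the set of edges open at time $p$. It increases with $p$. Under $\mathbb P_p$ we write $\omega=\omega_p$, and $K_v$ is the cluster of $v$. Put
$$\theta(p)=\sup_v\mathbb P_p(|K_v|=\infty),\qquad p_c=\sup\{p\in[0,1]:\theta(p)=0\}.$$
Comparison with Bernoulli percolation gives $p_c\ge1/\Delta$.

On $\mathbb Z^d$, let $|\cdot|$ be the sup norm, $\Lambda_n(x)=\{y:|y-x|\le n\}$, $\Lambda_n=\Lambda_n(0)$ and $\partial\Lambda_n=\{y:|y|=n\}$. We write "$S\leftrightarrow F$ in $D$" if an open path with all its vertices in $D$ joins $S$ to $F$.

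### 1.2 Previous results

**Below $p_c$.** The best known result is due to Hartarsky and Silva [HS]. On $\mathbb Z^d$ with a constant constraint, the radius and volume of $K_0$ have exponential tails for $p<p_c$. They note that the radius bound extends to bipartite transitive graphs, and they leave the non-bipartite case open.

For random constraints on $\mathbb Z^2$, dos Santos and Silva [SS] proved exponential decay of the radius below the susceptibility threshold. They asked whether it holds up to $p_c$. The result of [HS] answers this only for constant constraints.

**Above $p_c$.** On $\mathbb Z^d$, the inequality $p_c<1$ is known for $d=2$, $\kappa=3$ [LSSST], for $d\ge3$ and most constant $\kappa$ [HL], and for suitable random constraints on $\mathbb Z^2$ [SSS]. Uniqueness of the infinite cluster is known for constant constraints [LSSST, APSST] and for random constraints on $\mathbb Z^2$ [Tic]. To my knowledge, no decay estimate for finite clusters was known throughout the supercritical phase of the constrained model.

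For Bernoulli percolation on $\mathbb Z^d$, $d\ge3$, such estimates follow from the Grimmett–Marstrand theorem [GM, CCN, KZ]. They were recently proved on all transitive graphs [DERST]. Both [GM] and [DERST] use the FKG inequality and the insertion of independent edges. Neither is available here.

### 1.3 New results

**Theorem 1 (subcritical sharpness).** *Suppose that some group of automorphisms of $G$ has finitely many vertex orbits and preserves the laws of the constraints.*

*(a) For every $p<p_c$ there is $c>0$ such that $\mathbb P_p(|K_v|>n)\le e^{-cn}$ for all $v$ and $n\ge1$.*

*(b) There is $c>0$ such that $\theta(p)\ge c(p-p_c)$ for all $p\in[p_c,1]$.*

This contains the main theorem of [HS] and its corollary, removes bipartiteness, and answers the question of [SS] in full.

Let $\mathrm{Uniq}(n)$ be the event that any two vertices of $\Lambda_n$ whose clusters leave $\Lambda_{2n}$ are connected in $\Lambda_{2n}$.

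**Theorem 2 (supercritical sharpness).** *Let $G=\mathbb Z^d$, $d\ge2$, with i.i.d. (for instance constant) constraints. For every $p\in(p_c,1]$ there are $c,C,L>0$ such that the following hold for all $n\ge1$.*

*(a) Almost surely $\omega_p$ contains an infinite path in the slab $\mathbb Z^2\times[-L,L]^{d-2}$.*

*(b) $\mathbb P_p(\mathrm{Uniq}(n))\ge1-Ce^{-cn}$.*

*(c) $\mathbb P_p(0\leftrightarrow\partial\Lambda_n,\ |K_0|<\infty)\le Ce^{-cn}$.*

*(d) $\mathbb P_p(n\le|K_0|<\infty)\le C\exp(-cn^{(d-1)/d})$. If $p<1$, this probability is also at least $\exp(-Cn^{(d-1)/d})$.*

We make no claim at $p=p_c$, and we do not settle the remaining cases of the conjecture that $p_c<1$ for all constant $\kappa\ge3$.

### 1.4 Method and credit

We use two ideas from [HS]. First, changing one clock changes the output only along monotone paths. Second, the factorial cost of such a path pays for a local modification around it (for local modifications, see also [APSST]). We turn these ideas into estimates that hold conditionally on the whole configuration (Corollary 6) and for all increasing local functions (Lemma 7). Theorem 1 then follows from Hutchcroft's ghost-field version [H] of the decision-tree method [OSSS, DRT].

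Theorem 2 needs three further ingredients:

- a square-root trick without FKG (Proposition 9);
- a way to continue an explored cluster despite the infinite-range information it carries (Lemma 12);
- a gluing argument that respects the constraints, even at $p=1$ (Proposition 16).

The renormalisation in Section 5 follows the seedless version of [GM] given in [DKT]. The general idea of replacing FKG by sprinkling and a threshold estimate appears in [MRV], for planar Gaussian fields.

## 2. Basic estimates

In this section $G$ and the laws of the constraints are arbitrary. Constants $c,C$ may change from line to line. They may depend on the model and on $p$, and in Sections 2–4 they are uniform for $p$ in compact subsets of $(0,1)$.

An edge *meets* its endpoints and every edge with which it shares an endpoint, including itself. It *touches* $W\subset V$ if it has an endpoint in $W$, and it is *inside* $W$ if both endpoints are in $W$. We write $W^+$ for $W$ together with its neighbours. The coordinates of $X$ are indexed by $i\in E\cup V$.

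### 2.1 Chains

A *chain* is a sequence of distinct edges in which consecutive edges meet. It is *increasing* or *decreasing* if its clocks are. At most $(2\Delta)^\ell$ chains of length $\ell$ start at a given edge. Each is decreasing with probability $1/\ell!$, and likewise increasing. So almost surely the clocks are distinct and there is no infinite monotone chain. We consider only such inputs.

To *inspect* an edge $e$, follow all decreasing chains starting at $e$ and query, one at a time, every coordinate met by an edge of such a chain. This takes finitely many queries, and the answers determine the state of $e$ at all times.

**Lemma 3.** *The set $\omega_p$ is the unique $\sigma\subset E$ with the following properties.*

*(A) $\deg_\sigma(v)\le\kappa_v$ for all $v$, and $U_e\le p$ for all $e\in\sigma$.*

*(B) Every $e\notin\sigma$ with $U_e\le p$ has an endpoint $v$, called a blocker, that is incident to $\kappa_v$ edges of $\sigma$ with clocks smaller than $U_e$.*

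*Proof.* Clearly $\omega_p$ has both properties. Suppose that $\sigma$ and $\sigma'$ both have them, and let $e\in\sigma\setminus\sigma'$. A $\sigma'$-blocker $v$ of $e$ has $\kappa_v$ earlier edges in $\sigma'$. By (A), these cannot all lie in $\sigma$. So every edge of $\sigma\triangle\sigma'$ meets an earlier edge of $\sigma\triangle\sigma'$. There is no infinite decreasing chain, so $\sigma=\sigma'$. ∎

For a coordinate $i$, an *$i$-spider of order $\ell$* is a family of at most $\Delta$ chains, each starting at an edge that meets $i$, the longest of which has length $\ell$. The empty family has order $0$. The *edge set* of the spider is the union of its chains, together with $i$ if $i$ is an edge.

**Lemma 4.** *Suppose that $X$ and $X'$ differ only in coordinate $i$. Then $\omega_p(X)\triangle\omega_p(X')$ is contained in the edge set of an $i$-spider whose chains are increasing in $X$.*

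*Proof.* Suppose first that one constraint $\kappa_v$ changes by one. An edge on which the outputs differ meets either $v$ or an earlier such edge. So it lies on an increasing chain from $v$, and there are finitely many such edges. List them as $f_1,f_2,\dots$ in the order of their clocks.

Call the constraint of a vertex minus its current degree its *spare capacity*. We claim that just before time $U_{f_j}$, the spare capacities of the two processes differ at exactly one vertex $v_{j-1}$, and by exactly one. This holds for $j=1$, with $v_0=v$. Since $f_j$ opens in only one process, it meets $v_{j-1}$, which has spare capacity $1$ in that process and $0$ in the other. Afterwards both are $0$, and the difference has moved to the other endpoint $v_j$ of $f_j$. This proves the claim and shows that $f_1,f_2,\dots$ is an increasing chain.

A general change of $\kappa_v$ consists of at most $\Delta$ unit changes.

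Finally, let $i=e$ be an edge. By Lemma 3, $\omega_p\setminus\{e\}$ is the output of the model on $G-e$, with the constraints at both ends of $e$ lowered by one if $e\in\omega_p$. So, away from $e$, changing $U_e$ amounts to at most two unit changes of constraints on $G-e$. ∎

### 2.2 Surgery

Let $W\subset V$ be finite and let $\mathcal E$ be an event. A *modification in $W$* assigns measurably to each $X\in\mathcal E$ a pair $(\sigma,\kappa')$ such that all edges of $\sigma\triangle\omega_p$ are inside $W$, and $\deg_\sigma\le\kappa'$.

In general we require $\kappa'=\kappa$. When the constraints are i.i.d., let $k^*$ be the largest value they take with positive probability. In that case we also allow $\kappa'_v=k^*$ at vertices $v\in W$.

**Lemma 5.** *Let $p\in(0,1]$. For every modification in $W$ there is a map $X\mapsto X'=(U',\kappa')$ on $\mathcal E$ such that, for all measurable $B$,*
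$$\mathbb P(X\in\mathcal E,\ X'\in B)\le C^{|W|}\,\mathbb P(X\in B),\tag{1}$$
*and almost surely on $\mathcal E$:*

*(i) if $p<1$, then $\omega_p(X')=\sigma$, and $U'_e>p$ for every $e\notin\sigma$ touching $W$;*

*(ii) if $p=1$, then $\omega_1(X')\supset\sigma$, and every edge of $\omega_1(X')\setminus\sigma$ touches $W$.*

*Proof.* To *$(s,\sigma)$-rescale* an edge $e$ means to replace $U_e$ by $sU_e$ if $e\in\sigma$, and by $s+(1-s)U_e$ otherwise. This makes clocks in $\sigma$ earlier and the other clocks later.

(i) Apply the $(p,\sigma)$-rescaling to all edges touching $W$. We check Lemma 3 for $\sigma$ and $X'$. Property (A) is clear. An edge $e\notin\sigma$ with $U'_e\le p$ does not touch $W$. So it is closed in $\omega_p$, its clock is unchanged, and its old blocker lies outside $W$. That vertex has the same constraint and the same open edges as before, and their clocks have not increased. Hence (B) holds.

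(ii) Extend $\sigma$ to a maximal set $\bar\sigma$ with $\deg_{\bar\sigma}\le\kappa'$. A closed edge that does not touch $W$ still has a saturated endpoint, so all added edges touch $W$. Apply the $(\frac12,\bar\sigma)$-rescaling to all edges touching $(W^+)^+$.

Let $e\notin\bar\sigma$. If $e$ touches $W^+$, then by maximality it has a saturated endpoint. All $\bar\sigma$-edges at that endpoint have new clocks below $\frac12<U'_e$, so it is a blocker. If $e$ does not touch $W^+$, its old blocker still blocks it. Hence $\omega_1(X')=\bar\sigma$.

To prove (1), split $\mathcal E$ into at most $C^{|W|}$ pieces, according to the target states of the rescaled edges and the values of $\kappa$ and $\kappa'$ on $W$. On each piece the map is injective and affine in the clocks, with Jacobian at least $\min(s,1-s)^{C|W|}$. Any change of constraints multiplies their probability by at least $\mathbb P(\kappa_v=k^*)^{|W|}$. Summing over the pieces gives (1). ∎

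**Corollary 6.** *Let $p\in(0,1)$ and let $F\subset E$ be finite. For every measurable $\varphi\ge0$ and every event $M$ determined by $(U_e)_{e\in F}$,*
$$\mathbb E_p\,\varphi(\omega\setminus F)\le C^{|F|}\,\mathbb E_p\,\varphi(\omega),\tag{2}$$
$$\mathbb P(M\mid\omega_p)\le C^{|F|}\,\mathbb P(M)\quad\text{a.s.}\tag{3}$$

In particular, given the whole configuration, a fixed chain of length $\ell$ is monotone with probability at most $C^\ell/\ell!$.

*Proof.* Let $W$ be the set of endpoints of edges of $F$. Lemma 5 with $\sigma=\omega\setminus F$ gives (2).

For (3), let $X^*$ be $X$ with the clocks in $F$ independently resampled. It is independent of $M$. For a set $\tau$ of edges touching $W$, obtain $X^\tau$ from $X^*$ by $(p,\tau)$-rescaling all edges touching $W$. The law of $X^\tau$ has density at most $C^{|F|}$ with respect to that of $X$.

If $\tau$ is the set of edges of $\omega_p(X)$ touching $W$, then $\omega_p(X^\tau)=\omega_p(X)$. Indeed, for edges inside $W$, the proof of Lemma 5(i) uses only which side of $p$ the new clocks lie on. Therefore, for all measurable $B$,
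$$\mathbb P(M,\ \omega_p\in B)\le\sum_\tau\mathbb P(M)\,\mathbb P(\omega_p(X^\tau)\in B)\le C^{|F|}\,\mathbb P(M)\,\mathbb P(\omega_p\in B).\qquad∎$$

### 2.3 Differential inequalities

A function of $\omega$ is *local* if it depends on finitely many edges. An edge $e$ is *available* at time $p$ if $U_e>p$ and both its endpoints have positive spare capacity in $\omega_p$. For local $g$, the function $p\mapsto\mathbb E_pg$ is $C^1$ on $(0,1)$, and we have the Russo formula (compare [HS])
$$\frac{d}{dp}\mathbb E_pg=\frac1{1-p}\sum_e\mathbb E_p\big[(g(\omega\cup\{e\})-g(\omega))\,\mathbf 1_{e\text{ available}}\big].\tag{4}$$

To see this, condition on $\kappa$ and on the clocks that have rung by time $p$. These determine $\omega_p$, and the other clocks are independent and uniform on $(p,1)$. The probability that two edges meeting the support of $g$ ring in $(p,p+h]$ is $O(h^2)$. So (4) holds for the right derivative. Both $\mathbb E_pg$ and the right side of (4) are continuous in $p$ by dominated convergence, and the claim follows.

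Write $\nabla_eg(\omega)=g(\omega)-g(\omega\setminus\{e\})$ and $\|\nabla g\|=\sup_{e,\omega}|\nabla_eg(\omega)|$. Let $\omega^i$ be the output after coordinate $i$ is independently resampled.

**Lemma 7.** *For $p\in(0,1)$ and every increasing local $g$,*
$$\sum_e\mathbb E_p\nabla_eg\le C\frac d{dp}\mathbb E_pg,\tag{5}$$
$$\operatorname{Var}_p(g)\le\sum_i\mathbb E_p\big[(g(\omega)-g(\omega^i))^2\big]\le C\,\|\nabla g\|\,\frac d{dp}\mathbb E_pg.\tag{6}$$
*The constant does not depend on $g$.*

*Proof.* On the event $\{e\in\omega\}$, apply Lemma 5(i) with $\sigma=\omega\setminus\{e\}$. In the new input, $e$ is available. By (1), $\mathbb E_p\nabla_eg$ is at most $C$ times the $e$-th term of (4). This gives (5).

The first inequality in (6) is the Efron–Stein inequality. For the second, use exchangeability of $\omega$ and $\omega^i$, then Lemma 4 and monotonicity of $g$, and then (3) for the longest chain of the spider:
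$$\mathbb E_p(g(\omega)-g(\omega^i))^2=2\,\mathbb E_p(g(\omega)-g(\omega^i))_+^2\le\sum_{\ell\ge0}\frac{C^{\ell+1}}{\ell!}\sum_D\mathbb E_p\big(g(\omega)-g(\omega\setminus D)\big)^2 .$$
The inner sum runs over the $i$-spiders of order $\ell$, and $D$ denotes the edge set, so $|D|\le\Delta\ell+1$.

Delete the edges of $D$ one at a time. Cauchy–Schwarz and (2) give
$$\mathbb E_p\big(g(\omega)-g(\omega\setminus D)\big)^2\le|D|\,C^{|D|}\sum_{e\in D}\mathbb E_p(\nabla_eg)^2 .$$
A given edge belongs to $D$ for at most $C^{\ell+1}$ choices of $i$ and of an $i$-spider of order $\ell$. Since $\sum_\ell C^{\ell+1}/\ell!<\infty$, the middle term of (6) is at most $C\sum_e\mathbb E_p(\nabla_eg)^2$. Now use $(\nabla_eg)^2\le\|\nabla g\|\,\nabla_eg$ and (5). ∎

## 3. Proof of Theorem 1

We recall the two-function inequality of [OSSS], with its proof. Let $Z$ have countably many independent coordinates, and let $f,g$ be $\{0,1\}$-valued functions of $Z$. Suppose an algorithm determines $g$ after finitely many adaptive queries, and queries coordinate $i$ with probability $\delta_i$. Then
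$$\operatorname{Cov}(f,g)\le\sum_i\delta_i\,\mathbb P(\text{resampling coordinate $i$ changes }f).\tag{7}$$

Indeed, let $Z^t$ be $Z$ with the first $t$ queried coordinates replaced by independent copies, and let $T$ be the number of queries. Given the first $t$ answers, $Z^t$ has the law of $Z$. Hence $Z^T$ has the law of $Z$ and is independent of the answers. It follows that
$$\operatorname{Cov}(f,g)=\mathbb E\big[g(Z)(f(Z^0)-f(Z^T))\big]\le\sum_{t\ge1}\mathbb P\big(t\le T,\ f(Z^{t-1})\ne f(Z^t)\big).$$
Conditioning the $t$-th term on the first $t-1$ answers gives (7).

Let $O$ be a set of orbit representatives, and put
$$\psi_n(p)=\sum_{o\in O}\mathbb P_p(|K_o|\ge n),\qquad\Sigma_n=\sum_{k=0}^{n-1}\psi_k .$$
Fix $o\in O$, $n\ge1$ and $p\in[a,b]\subset(0,1)$. Let $B$ be the ball of radius $n$ around $o$. Colour each vertex of $B$ green independently with probability $1-e^{-1/n}$. For every $v$,
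$$\mathbb P_p(K_v\text{ contains a green vertex})\le\tfrac1n\,\mathbb E_p\min(|K_v|,n)\le\Sigma_n/n .$$

Let $f=\mathbf 1\{|K_o|\ge n\}$, and let $g$ indicate that $o$ is connected in $B$ to a green vertex. We have $f=1$ exactly when the cluster of $o$ in $B$ has at least $n$ vertices. So $f$ is local, and
$$\operatorname{Cov}(f,g)\ge(1-e^{-1}-\Sigma_n/n)\,\mathbb E_pf .$$

To determine $g$, query all the colours. Then repeatedly inspect an uninspected edge inside $B$ that touches a vertex known to be connected to a green vertex.

A coordinate $i$ of $X$ is queried only if some decreasing chain ends at an edge meeting $i$ and starts at an edge touching a cluster that contains a green vertex. The colours are independent of $X$, so (3) gives
$$\delta_i\le\sum_{\ell\ge1}\frac{C^\ell}{\ell!}\cdot\frac{\Sigma_n}n\le C\,\frac{\Sigma_n}n .$$
Resampling a colour does not change $f$. So (7) and (6) give $\operatorname{Cov}(f,g)\le C(\Sigma_n/n)\frac d{dp}\mathbb E_pf$. Summing over $o$, we find constants $c_1,c_2>0$ such that
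$$\psi_n'\ge\Big(\frac{c_1n}{\Sigma_n}-c_2\Big)\psi_n\quad\text{on }[a,b].$$

The functions $f_n=c_1^{-1}e^{c_2p}\psi_n$ are increasing, differentiable and uniformly bounded. They converge pointwise and satisfy $f_n'\ge nf_n/\sum_{k<n}f_k$. For such a sequence, [DRT, Lemma 3.1] gives $p_*\in[a,b]$ such that $f_n(p)$ decays exponentially in $n$ for $p<p_*$, and $\lim_nf_n(p)\ge p-p_*$ for $p>p_*$.

For (a), take $a<p<b<p_c$. The limit vanishes on $[a,b]$, so $p_*=b$. This gives the bound for large $n$. It extends to all $n\ge1$ because $\mathbb P_p(|K_v|>1)\le1-(1-p)^\Delta$.

For (b), we may assume $p_c<1$. Take $a<p_c<b<1$. Then $p_*\le p_c$, so $\theta(p)\ge c(p-p_c)$ on $[p_c,b]$. Monotonicity extends this to $[p_c,1]$ with a smaller constant. ∎

## 4. A square-root trick without FKG

For an increasing local event $A$, let $\rho_A(\omega)$ be the least number of edges whose deletion from $\omega$ makes $A$ fail. It is $0$ outside $A$, and $\infty$ if $A$ always holds. The function $\rho_A$ is increasing and local, and deleting one edge lowers it by at most one.

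The next lemma is the analogue of an inequality of [ACCFR].

**Lemma 8.** *For $0<p<q<1$ and $k\ge1$ there is $C$ such that $\mathbb P_q(\rho_A\le k)\le C\,\mathbb P_p(A^c)$ for every increasing local event $A$.*

*Proof.* Put $u_j(t)=\mathbb P_t(\rho_A\le j)$, which is non-increasing in $t$. If $\rho_A=j+1$, then deleting a suitable edge gives $\rho_A=j$. So (5), applied to $\mathbf 1\{\rho_A>j\}$, gives $u_{j+1}-u_j\le-Cu_j'$ on $[p,q]$. Integrating over $[s,s+h]$ yields
$$h\,u_{j+1}(s+h)\le(h+C)\,u_j(s).$$
Iterate $k$ times with $h=(q-p)/k$. ∎

**Proposition 9.** *For $0<p<q<1$, $m\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that, for all increasing local events $A_1,\dots,A_m$,*
$$\mathbb P_p(A_1\cup\dots\cup A_m)\ge1-\delta\quad\Longrightarrow\quad\max_j\mathbb P_q(A_j)\ge1-\varepsilon .$$

*Proof.* Let $A=\bigcup_jA_j$ and $r=(p+q)/2$, and let $k$ be a large integer. By Lemma 8, if $\delta$ is small enough in terms of $k$, then $\mathbb P_r(\rho_A>mk)\ge\frac12$. Since $\rho_A\le\sum_j\rho_{A_j}$, some $j$ satisfies $\mathbb P_r(\rho_{A_j}\ge k)\ge1/(2m)$.

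Set $g=\min(\rho_{A_j},k)/k$. Then $0\le g\le1$ and $\|\nabla g\|\le1/k$. Integrating (6) over $[r,q]$, we find $t\in[r,q]$ with $\operatorname{Var}_t(g)\le C/k$, where $C$ does not depend on $k$ or on the events. On the other hand,
$$\operatorname{Var}_t(g)\ge\mathbb P_t(g=0)\,\mathbb P_t(g=1)\ge\frac{\mathbb P_q(A_j^c)}{2m}.$$
It suffices to take $k\ge2mC/\varepsilon$. ∎

## 5. Percolation in slabs and shells

From now on $G=\mathbb Z^d$, the constraints are i.i.d., and $p_c<1$.

This implies $k^*\ge3$. Otherwise all infinite clusters would be paths. By (2), for $p\in(p_c,1)$ some cluster would then be a one-way infinite path with positive probability. Let every vertex of such a cluster send unit mass to its endpoint. The expected mass sent by a vertex is at most one and the expected mass received is infinite, which contradicts translation invariance.

### 5.1 A finite-size estimate

**Lemma 10.** *For $p\in(0,1)$ there is almost surely at most one infinite cluster.*

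*Proof.* We adapt [BK]. By ergodicity, the number of infinite clusters is an almost sure constant. Suppose it is at least $2$. For a box $\Lambda$, a *branch* is an infinite component of $\omega$ restricted to $\Lambda^c$ that is joined to $\Lambda$ by an open edge. Every infinite cluster meeting $\Lambda$ contains a branch.

Suppose that some box has at least three branches with positive probability. For three of them, keep one open edge to $\Lambda$ each, and delete all other edges touching $\Lambda$. Join the three kept edges by a minimal tree inside $\Lambda$, and set the constraints in $\Lambda$ to $k^*$. Together with the kept edges, this tree has exactly three leaves, so its degrees are at most $3\le k^*$. Its branch point is a trifurcation: removing it splits its cluster into three infinite parts. By Lemma 5, trifurcations have positive probability. The counting argument of [BK] rules this out for any translation-invariant law on $\mathbb Z^d$.

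So there are exactly two infinite clusters, and with positive probability some box meets both and has exactly two branches. Joining these branches in the same way gives exactly one infinite cluster with positive probability, a contradiction. ∎

A *facet* of $\Lambda_N$ is a set
$$\{x\in\Lambda_N:\ s_ix_i=N,\ s_jx_j\ge0\text{ for all }j\ne i\},$$
where $1\le i\le d$ and $s\in\{\pm1\}^d$. The $d2^d$ facets cover $\partial\Lambda_N$, and the symmetries of the cube permute them transitively.

**Lemma 11.** *For $p\in(p_c,1)$, $k\ge1$ and $\varepsilon>0$ there are $n<N$ with the following property. For every $S\subset\Lambda_n$ with $|S|\ge n$ and every facet $F$ of $\Lambda_N$, the event $A=\{S\leftrightarrow F\text{ in }\Lambda_N\}$ satisfies $\mathbb P_p(\rho_A\le k)\le\varepsilon$.*

*Proof.* Fix $p_c<p_1<p_2<p$ and $\delta>0$. The indicators of the events $\{x\leftrightarrow\infty\}$ are translates of one function of the i.i.d. input, so their covariances tend to $0$ with the distance. By Chebyshev's inequality, $\mathbb P_{p_1}(S\leftrightarrow\infty)\to1$ uniformly as $|S|\to\infty$.

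Using Proposition 9 and symmetry, we can therefore choose $n$ so that
$$\mathbb P_{p_2}(S\leftrightarrow\infty)\ge1-\delta,\qquad\mathbb P_{p_2}(\Lambda_n\leftrightarrow F\text{ in }\Lambda_N)\ge1-\delta$$
for all $S$ with $|S|\ge n$, all $N>n$ and all facets $F$.

By Lemma 10 we can choose $N$ so that, with $\mathbb P_{p_2}$-probability at least $1-\delta$, all vertices of $\Lambda_n$ that are connected to $\partial\Lambda_N$ are connected to each other in $\Lambda_N$. Then $\mathbb P_{p_2}(A)\ge1-3\delta$. Apply Lemma 8, whose constant does not depend on $A$, and take $\delta$ small. ∎

### 5.2 Sprinkling

Let $\xi_\eta$ be Bernoulli bond percolation of density $\eta$, independent of $X$. The union $\omega\cup\xi_\eta$ may violate the constraints. Lemma 13 will return us to the original model.

**Lemma 12.** *For $p,\eta,\varepsilon\in(0,1)$ there is $k$ such that the following holds for every $N$. Let $S$ be a finite set, $z\in S$, $D=\Lambda_N(z)$, $F\subset D$ and $A=\{S\leftrightarrow F\text{ in }D\}$. Assume $\mathbb P_p(\rho_A\le k)\le\varepsilon/4$. Let $\mathbb Q$ be $\mathbb P_p$ conditioned on any positive-probability value of the $\omega$-states of the edges touching $S$. Then*
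$$\mathbb Q\big(S\leftrightarrow F\text{ in }\Lambda_{(d+1)N}(z)\text{ using }\omega\cup\xi_\eta\big)\ge1-\varepsilon .$$

*Proof.* Let $K\supset F$ be the set of vertices connected to $F$ in $D$ by $\omega$. Let $n_\ell$ be the number of vertices of $K$ at graph distance $\ell$ from $S$. Put $\alpha=5^{-d}\eta$. Call $\omega$ *sparse* if
$$n_0=0\qquad\text{and}\qquad n_\ell\,\alpha^\ell\le\log(2/\varepsilon)\ \text{ for all }\ell\ge1 .$$

*Step 1: if $\omega$ is not sparse, sprinkling is likely to succeed.* If $n_0>0$, the connection is already present. Otherwise take $\ell\ge1$ with $n_\ell\alpha^\ell>\log(2/\varepsilon)$, and choose a geodesic to $S$ from each of the $n_\ell$ vertices. Since $\ell\le dN$, these geodesics lie in $\Lambda_{(d+1)N}(z)$. Each intersects at most $(4\ell+1)^d\le5^{d\ell}$ of them, itself included. So at least $5^{-d\ell}n_\ell$ of them are disjoint. The probability that none is contained in $\xi_\eta$ is at most $\exp(-n_\ell\alpha^\ell)\le\varepsilon/2$.

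*Step 2: $\mathbb Q(\omega\text{ is sparse})\le\varepsilon/2$.* Inspect all edges touching $S$, and obtain $X'$ by independently resampling every queried coordinate. As in the proof of (7), $X'$ has the law of $X$ and is independent of the answers. The answers determine the conditioning event. So under $\mathbb Q$, the configuration $\omega'=\omega_p(X')$ has the unconditioned law of $\omega_p$.

Let $e$ touch a vertex $x$ at distance $\ell\ge1$ from $S$, and suppose $e\in\omega\triangle\omega'$. Then the inspection of $e$ in $X$ queries a resampled coordinate. So $X$ has two decreasing chains, one starting at $e$ and one starting at an edge touching $S$, whose last edges meet a common coordinate. The longer one has some length $j\ge(\ell-1)/2$ and starts within distance $2j+1$ of $x$. There are at most $C^j$ such chains. The conditioning event is $\omega$-measurable, so (3) gives
$$\mathbb Q(e\in\omega\triangle\omega'\mid\omega)\le b_\ell:=\sum_{j\ge(\ell-1)/2}\frac{C^j}{j!}.$$

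Hence, for sparse $\omega$, the conditional expected number of edges of $\omega\triangle\omega'$ touching $K$ is at most
$$\mu:=2d\log(2/\varepsilon)\sum_{\ell\ge1}\alpha^{-\ell}b_\ell<\infty .$$
Take $k=\lceil2\mu\rceil$, which does not depend on $N$, $S$ or $F$.

The edges inside $D$ with exactly one endpoint in $K$ are closed in $\omega$. When $\omega$ is sparse, they separate $F$ from $S$ in $D$. By Markov's inequality, with conditional probability at least $\frac12$, at most $k$ of them are open in $\omega'$. In that case $\rho_A(\omega')\le k$. Thus
$$\tfrac12\,\mathbb Q(\omega\text{ is sparse})\le\mathbb Q(\rho_A(\omega')\le k)=\mathbb P_p(\rho_A\le k)\le\varepsilon/4 .$$
The two steps together prove the lemma. ∎

The next comparison is in the spirit of [AG].

**Lemma 13.** *For $0<p<q<1$ there is $\eta>0$ such that, for all finite $S,F,D$, the event $A=\{S\leftrightarrow F\text{ in }D\}$ satisfies*
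$$\mathbb P(\omega_p\cup\xi_\eta\in A)\le\mathbb P(\omega_q\in A).$$

*Proof.* Let $\phi(t,\eta)=\mathbb P(\omega_t\cup\xi_\eta\in A)$. It is a polynomial in $\eta$ whose coefficients are $C^1$ in $t$. Let $\mathrm{Piv}_e$ be the event that $\omega_t\cup\xi_\eta\notin A$ but $\omega_t\cup\xi_\eta\cup\{e\}\in A$. By the usual Russo formula and (4),
$$\partial_\eta\phi=\frac1{1-\eta}\sum_e\mathbb P(\mathrm{Piv}_e),\qquad\partial_t\phi=\frac1{1-t}\sum_e\mathbb P(\mathrm{Piv}_e,\ e\text{ available}).$$

Fix $\xi_\eta$ and $e=xy$. On $\mathrm{Piv}_e$, choose a self-avoiding path in $\omega_t\cup\xi_\eta\cup\{e\}$ that realises $A$. It uses $e$. Delete from $\omega_t$ all edges at $x$ or $y$ that are not on this path, and set the constraints of $x$ and $y$ to $k^*$. This is a modification in $\{x,y\}^+$.

In the input given by Lemma 5(i), $\mathrm{Piv}_e$ still holds. Moreover $e$ is available, since $U'_e>t$ and both endpoints have degree at most one. By (1), there is $C_0\ge2$ such that $\partial_\eta\phi\le C_0\,\partial_t\phi$ on $[p,q]\times[0,\frac12]$. So $t\mapsto\phi(t,(q-t)/C_0)$ is non-decreasing on $[p,q]$. Take $\eta=(q-p)/C_0$. ∎

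### 5.3 Dynamic renormalisation

Given $N$, put $B_v=\Lambda_N(Nv)$ and $\widehat B_v=\Lambda_{(d+3)N}(Nv)$ for $v\in\mathbb Z^d$. For $H\subset\mathbb Z^d$ put $D(H)=\bigcup_{v\in H}\widehat B_v$. Let $\mathbf P$ denote Bernoulli site percolation on $\mathbb Z^d$ with density $0.99$.

**Proposition 14.** *For $q\in(p_c,1]$ there is $N$ such that, for all finite $H\subset\mathbb Z^d$, $v\in H$ and $T\subset H$,*
$$\mathbb P_q\Big(B_v\leftrightarrow\bigcup_{w\in T}B_w\text{ in }D(H)\Big)\ge\mathbf P(v\leftrightarrow T\text{ in }H).$$

*Proof.* By monotonicity we may assume $q<1$. Choose the parameters in the following order.

1. Fix $p\in(p_c,q)$ and take $\eta$ from Lemma 13.
2. Put $\eta'=\eta/(2d+7)^d$ and $\varepsilon=0.01$.
3. Take $k$ from Lemma 12 for $(p,\eta',\varepsilon)$.
4. Take $n<N$ from Lemma 11 for $(p,k,\varepsilon/4)$.

For $w\in H$, let $\xi^w$ be independent Bernoulli percolations of density $\eta'$ on the edges inside $\widehat B_w$. An edge lies in at most $(2d+7)^d$ of these boxes, so $\bigcup_w\xi^w$ is stochastically dominated by $\xi_\eta$.

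We explore $H$, starting with $v$ declared *occupied*. At each stage, let $K$ be the set of vertices connected to $B_v$ in $D(H)$ using $\omega_p$ and the fields $\xi^w$ added so far. Choose, by a fixed rule, an undeclared $w\in H$ adjacent to an occupied site $u$. Add $\xi^w$ and update $K$. Declare $w$ occupied if $K$ now meets $B_w$, and vacant otherwise. Stop when there is no such $w$.

We claim that, given the past, $w$ is declared occupied with probability at least $0.99$. Consider $K$ before the update, and pick $z\in K\cap B_u$.

There is a facet $F$ with $z+F\subset B_w$. To find it, take the face in the direction $w-u$, and in each other coordinate $j$ take the sign opposite to that of $z_j-Nu_j$. We also have $\Lambda_{(d+1)N}(z)\subset\widehat B_w$.

The set $K$ is connected in $\mathbb Z^d$ and contains $B_v$. It is therefore not contained in $\Lambda_n(z)$, and $|K\cap\Lambda_n(z)|\ge n$. By Lemma 11 and translation invariance, the hypothesis of Lemma 12 holds for $S=K$ and the target $z+F$.

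The successive values of $K$ are nested. So the event that the exploration has had a given history is determined by the states, in $\omega_p$ and in the fields already added, of the edges touching the current $K$. Conditionally on these states, $\omega_p$ has a law $\mathbb Q$ as in Lemma 12, and $\xi^w$ is independent of it. That lemma proves the claim.

By the usual step-by-step coupling, the final occupied set stochastically dominates the $\mathbf P$-cluster of $v$ in $H$. The final $K$ meets $B_w$ for every occupied $w$. This proves the stated inequality for $\omega_p\cup\xi_\eta$, and Lemma 13 transfers it to $\omega_q$. ∎

**Proof of Theorem 2(a).** Take $H=[-m,m]^2\times\{0\}^{d-2}$ and $v=0$, let $T$ be the boundary of this square, and let $m\to\infty$. Site percolation on $\mathbb Z^2$ with density $0.99$ is supercritical. So with positive probability there is an infinite open path in the slab with $L=(d+3)N$. By ergodicity under translations in the first coordinate, the probability is one. ∎

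**Corollary 15.** *For $p\in(p_c,1]$ there is $M$ such that, for all large $n$, all integers $r\in[n,3n]$ and all $x,y\in\partial\Lambda_r$,*
$$\mathbb P_p\big(\Lambda_M(x)\leftrightarrow\Lambda_M(y)\text{ in }\Lambda_{r+\sqrt n}\setminus\Lambda_r\big)\ge2^{-3d}.$$

*Proof.* Take $N$ from Proposition 14 and put $M=(d+5)N$. Let $a$ be the least integer with $Na>r+(d+3)N$. Put $s=\lfloor n^{1/3}\rfloor$ and $H=\{v:a\le|v|\le a+2s\}$.

For large $n$ we have $D(H)\subset\Lambda_{r+\sqrt n}\setminus\Lambda_r$. Each of $\Lambda_M(x)$ and $\Lambda_M(y)$ contains a box $B_v$ with $v\in H$. So it suffices to show that any two sites of $H$ are connected in $H$ with $\mathbf P$-probability at least $2^{-3d}$.

Consider a planar rectangle $\{0,\dots,\ell\}\times\{0,\dots,s\}$ with $\ell\le10n$. If its two bottom corners are not connected in it, then by planar duality a self-avoiding path of closed sites, with diagonal steps allowed, joins the bottom side to one of the other three sides. If this path has $j\le s$ sites, it ends on a vertical side at height less than $j$. So for large $n$ the probability of disconnection is at most
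$$\sum_{j\ge1}2j\,(0.08)^j+O\big(n^2(0.08)^s\big)<\tfrac12 .$$

The shell $H$ is the union of the $2d$ boxes $\{v\in H:\pm v_i\ge a\}$. All their sides have length at least $2s$, and any two non-opposite ones intersect. So any two sites of $H$ are joined by at most $3d$ axis-parallel segments, each lying in one of these boxes. Each segment is the bottom side of a rectangle as above contained in $H$. The Harris inequality for $\mathbf P$ finishes the proof. ∎

## 6. Local uniqueness

We glue clusters layer by layer, as in [G, Chapter 7]. Dependence decays factorially, so a gap of width $o(\log n)$ is enough to decouple two layers. Surgery across such a gap costs only a factor $n^{o(1)}$.

**Proposition 16.** *For $p\in(p_c,1]$, $\mathbb P_p(\mathrm{Uniq}(n))\to1$ as $n\to\infty$.*

*Proof.* Let $n$ be large and fix $u,v\in\Lambda_n$. For $r\ge n$, an *exit* of $u$ at radius $r$ is a vertex outside $\Lambda_r$ that is joined by an open edge to the cluster of $u$ in $\Lambda_r$. Let $A_r$ be the event that $u$ and $v$ both have exits but are not connected in $\Lambda_r$. These events decrease in $r$. It suffices to show that $\mathbb P_p(A_{2n})=o(n^{-2d})$ uniformly in $u$ and $v$.

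Put $h=\lceil\log n/\sqrt{\log\log n}\,\rceil$. Let $\beta$ be the probability that a decreasing chain of length $h$ starts at some edge touching $\Lambda_{3n}$. Then $\beta\le n^dC^h/h!$, which decays faster than any power of $n$.

Fix $r\ge n$ such that $r':=r+\lceil2\sqrt n\rceil\le2n$.

*Step 1: decoupling.* Let $A_r^{x,y}$ be the event that $A_r$ holds and that $x$ and $y$ are the lexicographically first exits of $u$ and $v$. It depends only on the edges touching $\Lambda_r$.

Continue the edge from $\Lambda_r$ to $x$ in a straight line until it reaches a vertex $x'\in\partial\Lambda_{r+5h}$. Define $y'$ in the same way. Put
$$\mathcal E^{x,y}=A_r^{x,y}\cap\big\{\Lambda_M(x')\leftrightarrow\Lambda_M(y')\text{ in }\Lambda_{r+5h+\sqrt n}\setminus\Lambda_{r+5h}\big\}.$$

Let $\hat\omega$ be the set of edges of $\omega$ at which no decreasing chain of length $h$ starts. Whether $e\in\hat\omega$ depends only on coordinates within distance $h+1$ of $e$. So the two events defining $\mathcal E^{x,y}$ are independent when evaluated on $\hat\omega$. Except on an event of probability $\beta$, the configurations $\hat\omega$ and $\omega$ agree on all edges touching $\Lambda_{3n}$. The events $\mathcal E^{x,y}$ are disjoint, so Corollary 15 gives
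$$\sum_{x,y}\mathbb P_p(\mathcal E^{x,y})\ge(2^{-3d}-\beta)(\mathbb P_p(A_r)-\beta)-\beta\ge2^{-3d}\,\mathbb P_p(A_r)-3\beta .\tag{8}$$

*Step 2: surgery.* Fix $x$ and $y$. Let $W_0\subset\Lambda_{r'}\setminus\Lambda_r$ be the union of the segments $[x,x']$ and $[y,y']$ and the boxes $\Lambda_M(x')$ and $\Lambda_M(y')$. Put $W=W_0^+\setminus\Lambda_r$. Then $|W|\le w$ for an integer $w=O(h)$ that does not depend on $x$, $y$ or $r$.

On $\mathcal E^{x,y}$ there is a self-avoiding path $\pi$ from $x$ to $y$ in $\Lambda_{r'}\setminus\Lambda_r$, each edge of which is open or inside $W_0$. Define $\sigma$ by deleting from $\omega$ all edges that touch $W_0$ but not $\Lambda_r$, and then adding the edges of $\pi$. Set the constraints on $W_0$ to $k^*$.

A vertex outside $\Lambda_r$ has at most one neighbour in $\Lambda_r$. So every vertex of $W_0$ has $\sigma$-degree at most $3\le k^*$. No other degree increases. We have therefore defined a modification in $W$. Let $\omega'$ be the output given by Lemma 5. Whether $p<1$ or $p=1$, it has three properties:

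- it agrees with $\omega$ inside $\Lambda_r$;
- every old exit of $u$ or $v$ remains an exit, and every new exit lies in $W$;
- it connects $u$ to $v$ in $\Lambda_{r'}$.

So $\omega'$ belongs to the event $B^{x,y}$ that $A_r\setminus A_{r'}$ holds, $x$ is among the first $w+1$ exits of $u$ at radius $r$, and $y$ is among the first $w+1$ exits of $v$. Each configuration belongs to at most $(w+1)^2$ of these events. By (1),
$$\sum_{x,y}\mathbb P_p(\mathcal E^{x,y})\le C^w\sum_{x,y}\mathbb P_p(B^{x,y})\le C^w(w+1)^2\,\mathbb P_p(A_r\setminus A_{r'}).\tag{9}$$

*Step 3: iteration.* Since $w=o(\log n)$, we have $C^w(w+1)^2=n^{o(1)}$. For large $n$, (8) and (9) therefore give
$$\mathbb P_p(A_{r'})\le(1-n^{-1/4})\,\mathbb P_p(A_r)+3\beta .$$
Iterating $\lfloor\sqrt n/3\rfloor$ times from $r=n$, we obtain
$$\mathbb P_p(A_{2n})\le(1-n^{-1/4})^{\lfloor\sqrt n/3\rfloor}+\sqrt n\,\beta=o(n^{-2d}).\qquad∎$$

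## 7. Proof of Theorem 2(b)–(d)

What remains is a standard static renormalisation. Two sites $v,w$ are *$*$-adjacent* if $|v-w|=1$. For a finite connected $T\subset\mathbb Z^d$, let $\partial_{\rm ext}T$ be the set of sites outside $T$ that are adjacent to $T$ and joined to infinity by a path avoiding $T$. This set is $*$-connected [DP, Tim].

Fix $p\in(p_c,1]$ and a large integer $m$. The *cell* of $v\in\mathbb Z^d$ is $Q_v=\Lambda_m(mv)$. Every edge lies in a cell, and the sites whose cells contain a given vertex form a box. So the sites whose cells meet a given connected set form a connected set.

Call $v$ *good* if the following three conditions hold, and *bad* otherwise.

1. Some open path from $Q_v$ leaves $\Lambda_{8m}(mv)$. We fix one, stopped when it first leaves, and call it the *arm* of $v$.
2. The translate of $\mathrm{Uniq}(3m)$ by $mv$ holds.
3. No decreasing chain of length $m$ starts at an edge touching $\Lambda_{8m}(mv)$.

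Whether $v$ is good depends only on the coordinates in $\Lambda_{10m}(mv)$. So any set of $s$ sites contains at least $s/41^d$ sites with independent states. By $\theta(p)>0$ and Proposition 16, the probability that a site is bad tends to $0$ as $m\to\infty$. At most $C^s$ $*$-connected sets of size $s$ contain a given site, where $C=C(d)$. We can therefore fix $m$ so that, for all $v$ and $s\ge1$,
$$\mathbb P_p(v\text{ lies in a $*$-connected set of $s$ bad sites})\le e^{-s}.\tag{10}$$

Condition 2 has the following consequence.

> (∗) If $v$ is good, every open path that starts in $\Lambda_{2m}(mv)$ and leaves $\Lambda_{6m}(mv)$ is connected to the arm of $v$ in $\Lambda_{6m}(mv)$.

In particular, the arms of $*$-adjacent good sites are connected to each other in this way.

**Proof of (b).** Let $n$ be large. Let $T$ be the union of $\Lambda_{\lceil n/m\rceil+1}$ and all connected components of bad sites that meet it or are adjacent to it. By (10), $T\subset\Lambda_{3n/(2m)}$ except with probability at most $Ce^{-cn}$.

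In that case $\partial_{\rm ext}T$ is a $*$-connected set of good sites, so their arms are all connected in $\Lambda_{2n}$. Every open path from $\Lambda_n$, followed until it first leaves $\Lambda_{2n}$, meets the cell of some site of $\partial_{\rm ext}T$. By (∗), it is connected to these arms in $\Lambda_{2n}$. So $\mathrm{Uniq}(n)$ holds.

**Proof of (c) and of the upper bound in (d).** Suppose that $K_0$ is finite and has diameter greater than $12m$. The set $T=\{v:Q_v\cap K_0\ne\emptyset\}$ is finite and connected, and it contains $0$.

Every $v\in\partial_{\rm ext}T$ is bad. Indeed, $K_0$ meets $\Lambda_{2m}(mv)$ and leaves $\Lambda_{6m}(mv)$. If $v$ were good, then by (∗) $K_0$ would contain the arm of $v$, and so $v$ would belong to $T$.

Let $s=|\partial_{\rm ext}T|$. Every axis-parallel line that meets $T$ contains a site of $\partial_{\rm ext}T$. So $s$ is at least the size of each projection of $T$ onto a coordinate hyperplane. This gives $s>\operatorname{diam}T$ and, by the Loomis–Whitney inequality, $s\ge|T|^{(d-1)/d}$.

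It follows that $\partial_{\rm ext}T$ contains a site $(j,0,\dots,0)$ with $1\le j\le s$. By (10), the probability that all this happens with $s\ge t$ is at most $\sum_{s\ge t}se^{-s}$. Both upper bounds now follow from
$$\operatorname{diam}T\ge\frac{\operatorname{diam}K_0}m-2,\qquad|T|\ge\frac{|K_0|}{(2m+1)^d}.$$

**Proof of the lower bound in (d).** Let $p<1$ and write $\theta=\theta(p)$. With probability at least $\theta/2$, at least $\theta|\Lambda_r|/2$ vertices of $\Lambda_r$ lie in infinite clusters. For large $r$, this event and $\mathrm{Uniq}(r)$ hold together with probability at least $\theta/4$. Deleting the $O(r^{d-1})$ edges leaving $\Lambda_{2r}$ then puts all these vertices in one finite cluster. By (2) and translation invariance,
$$|\Lambda_r|\;\mathbb P_p\big(\theta|\Lambda_r|/2\le|K_0|<\infty\big)\ge\exp(-Cr^{d-1}).$$
Taking $r$ to be a large constant multiple of $n^{1/d}$ completes the proof. ∎
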